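\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\renewcommand{\hat}{\widehat}

\begin{document}
\title{Eigenvalue-Specific Critical Values for a\\ Size-Correct and Efficient Subvector Test}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study subvector inference in the overidentified, homoskedastic linear instrumental variables model when any of the coefficients may be weakly identified. We propose a test that gives each eigenvalue of the sample concentration matrix its own critical value, found from a scalar equation. For normal errors with known covariance matrix, we prove that it controls size in finite samples, at every level and for any number of instruments and nuisance parameters. The proof gives a finite-sample Wilks inequality: a modified likelihood ratio statistic for one coefficient is stochastically bounded by $\chi^2_1$, however weak the instruments. For one coefficient, the test is asymptotically uniformly most powerful invariant whenever the weakest concentration parameter grows faster than the square root of the number of instruments. This covers both strong and many weak instruments, and otherwise no valid invariant test is consistent. In a simple design the power of the test tends to one, while the conditional subvector Anderson-Rubin, conditional likelihood ratio and Lagrange multiplier tests have no power beyond size.
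\end{abstract}

\noindent{\small\textbf{JEL Classification:} C12, C26.}

\noindent{\small\textbf{Keywords:} Instrumental Variables, Subvector Inference, Many Weak Instruments, Likelihood Ratio, Power Bound.}

\section{Introduction}

In the homoskedastic linear instrumental variables model, Guggenberger, Kleibergen, Mavroeidis and Chen (2012) showed that the subvector Anderson-Rubin ($AR$) test controls size even if the coefficients not under test are weakly identified. Guggenberger, Kleibergen and Mavroeidis (2019) (GKM) raised its power with a critical value that depends on the largest eigenvalue of a non-central Wishart matrix. Hoekstra and Windmeijer (2026) (HW) raised it further by using the second-smallest eigenvalue. Both papers establish size numerically. HW ask how more eigenvalues can be used at a reasonable computational cost, and how much power remains to be gained.

The power bounds of GKM and HW apply to tests based on the model restricted by the null hypothesis. With more instruments than regressors, such tests discard information. The broader question is whether one simple subvector test can be valid at every strength of identification and also be efficient whenever the instruments allow precise inference.

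The available tests do not settle this. Tests based on LIML with many-instrument standard errors (Bekker, 1994; Hansen, Hausman and Newey, 2008; see also Newey and Windmeijer, 2009) rely on identification for their validity. Kleibergen (2021) gives a subvector version of the conditional likelihood ratio (CLR) test of Moreira (2003), which is efficient under strong instruments. Londschien and B\"uhlmann (2026) give a subvector Lagrange multiplier (LM) test, and prove size control under a technical condition or a growing number of instruments. We show that both tests can lose all their power when the regressors are instrumented with different strengths. Londschien (2025) conditions the CLR test on all eigenvalues, but for hypotheses on the full vector.

We give a test with both properties. It assigns a separate critical value to each eigenvalue of the unrestricted Wishart matrix, and it needs no tables, simulation or tuning parameters. Our first main result is that it controls size in finite samples, for all levels and dimensions. Our second is that, for a single coefficient, it asymptotically attains the power bound for all valid invariant tests, under strong and under many weak instruments. For a fixed number of regressors, it is consistent along every sequence along which any valid invariant test is consistent.

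The size proof rests on a new chi-square inequality for densities of the form $\exp\{-F(\zeta\zeta')/2\}$ with $F$ convex. Its proof combines two known ideas. Splitting a measure into low-dimensional pieces whose modes lie on a given set comes from the waist theorem of Gromov (2003); see also Klartag (2017). Building the required map from a Neumann problem comes from the isoperimetric proofs of Cabr\'e (2008) and Brendle (2021).

Section \ref{sec:fs} defines the test and proves size control. Section \ref{sec:power} derives its power, compares it with other tests and treats estimated covariance matrices and non-normal errors. Section \ref{sec:conc} concludes and states what is not covered. The longer proofs are in the Appendix.

\section{Finite Sample Analysis}\label{sec:fs}

The model is
\[
y=X\beta+W\gamma+\varepsilon,\qquad X=Z\Pi_X+V_X,\qquad W=Z\Pi_W+V_W,
\]
with $X\in\R^{n\times m_X}$, $W\in\R^{n\times m_W}$ and fixed instruments $Z\in\R^{n\times k}$ of rank $k$. Let $m=m_X+m_W$ and $d=k-m\ge1$. The reduced form for $Y=(y,X,W)$ is $Y=Z\Pi+V$. The rows of $V$ are i.i.d.\ $\mathcal N(0,\Omega)$, with $\Omega$ known and positive definite. We test $H_0:\beta=\beta_0$, leaving $\gamma$, $\Pi_X$ and $\Pi_W$ unrestricted. Define
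\[
\Xi=(Z'Z)^{-1/2}Z'Y\Omega^{-1/2},\qquad \M=\E(\Xi),\qquad A=\Xi'\Xi .
\]
The entries of $\Xi-\M$ are independent standard normal. We order the eigenvalues of $A$ increasingly, $\lambda_0\le\lambda_1\le\dots\le\lambda_m$, with orthonormal eigenvectors $u_0,\dots,u_m$. Thus $\lambda_0$ is the LIML overidentification statistic and $\lambda_1$ is the second-smallest eigenvalue. None of these depends on $\beta_0$, which enters only through the subspace
\[
L=\{\Omega^{1/2}(t,-t\beta_0',g')':t\in\R,\ g\in\R^{m_W}\}.
\]
The closure of the set of means allowed by $H_0$ is
\[
H_0':\ \M v=0\text{ for some unit vector }v\in L .
\]
Power functions are continuous, so a test has the same size under $H_0$ and $H_0'$.

We write $A_{|L}$ for the quadratic form $A$ restricted to $L$, expressed in an orthonormal basis, and $\preceq$ for the positive semidefinite order. For a matrix $T$, $P_T$ is the projection on its columns and $M_T=I-P_T$. Scalar functions act on symmetric matrices through their eigenvalues.

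\subsection{Concentration Parameter}

The concentration matrix $\Theta=\M'\M$ has eigenvalues $0=\kappa_0\le\kappa_1\le\dots\le\kappa_m$, and $\kappa_1$ measures the identification of $(\beta,\gamma)$ in its weakest direction. The distance from the null that determines attainable power will turn out to be
\begin{equation}\label{eq:delta}
\delta^2=\min_{v\in L,\ |v|=1}v'\Theta^2(\Theta+kI)^{-1}v .
\end{equation}
The weight $\kappa_j^2/(\kappa_j+k)$ that this gives to direction $j$ is the familiar many-instrument precision of LIML.

\subsection{A Single Critical Value}

The subvector $AR$ and likelihood ratio statistics are
\[
AR=\lambda_{\min}(A_{|L}),\qquad LR=AR-\lambda_0=\min_{v\in L,\ |v|=1}\sum_{j=1}^m(\lambda_j-\lambda_0)(u_j'v)^2 .
\]
GKM and HW compare $AR$ with a function of another eigenvalue of $A_{|L}$. For $m_X=1$, Kleibergen (2021) compares $LR$ with the $1-\alpha$ quantile of
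\begin{equation}\label{eq:clr}
\tfrac12\Big(q_0+q_1-t+\sqrt{(q_0+q_1+t)^2-4q_0t}\Big)
\end{equation}
at $t=\lambda_1-LR$, where $q_0\sim\chi^2_d$ and $q_1\sim\chi_1^2$ are independent. This critical value is governed by the weakest direction, even when that direction has little bearing on $\beta$. The LM statistic of Londschien and B\"uhlmann (2026) is the infimum of $v'Av-1/(v'A^{-1}v)$ over unit vectors in $L$, and is compared with a $\chi^2_{m_X}$ quantile.

\subsection{One Critical Value for Each Eigenvalue}

For $\ell>\lambda_0$, let
\begin{equation}\label{eq:h}
h(\ell)=\ell-(d-2)\log\ell-2\log(\ell-\lambda_0).
\end{equation}
This function is strictly convex, also for $d=1$, and is minimised at
\[
\ell_*=\tfrac12\Big(\lambda_0+d+\sqrt{(\lambda_0-d)^2+8\lambda_0}\Big).
\]
Put $h_+(\ell)=h(\max\{\ell,\ell_*\})-h(\ell_*)$, which is convex and nondecreasing on $\R$. Let $\chi$ be the $1-\alpha$ quantile of $\chi^2_{m_X}$. The proposed test $\phi$ is as follows.

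\begin{enumerate}
\item If $h_+(\lambda_1)\le\chi$, do not reject.
\item Otherwise, for $j=1,\dots,m$, let $c_j$ be the unique solution in $(0,\lambda_j-\ell_*)$ of $h(\lambda_j)-h(\lambda_j-c_j)=\chi$, that is, of
\begin{equation}\label{eq:cj}
c_j+(d-2)\log\Big(1-\frac{c_j}{\lambda_j}\Big)+2\log\Big(1-\frac{c_j}{\lambda_j-\lambda_0}\Big)=\chi .
\end{equation}
\item Reject if
\begin{equation}\label{eq:test}
\lambda_{\min}(\Psi_{|L})>1,\qquad\text{where}\quad\Psi=\sum_{j=1}^m\frac{\lambda_j-\lambda_0}{c_j}\,u_ju_j' .
\end{equation}
\end{enumerate}

If all the $c_j$ were equal to $c$, rule \eqref{eq:test} would read $LR>c$. Instead $c_1\ge\dots\ge c_m$ by convexity, and $c_j\to\chi$ as $\lambda_j\to\infty$. For example, with $m_X=1$, $\alpha=0.05$, $d=3$ and eigenvalues $(3,15,200)$, we get $c_1=5.54$ and $c_2=3.90$.

For $m_X=1$ the test can be inverted without a grid search. Here $L$ is the orthogonal complement of $e=\Omega^{-1/2}(\beta_0,1,0')'$. The confidence set is $\R$ if $h_+(\lambda_1)\le\chi$. Otherwise, by the Cauchy-Schwarz inequality, it consists of the solutions $\beta_0$ of the quadratic inequality
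\[
(e'u_0)^2\le\sum_{j=1}^m\frac{c_j}{\lambda_j-\lambda_0-c_j}\,(e'u_j)^2 .
\]
For one regressor, Mikusheva (2010) obtained the CLR confidence set in a similar quadratic form.

Underlying the test is the modified likelihood ratio statistic
\[
MLR=\min_{v\in L,\ |v|=1}\Lambda(v),\qquad \Lambda(v)=\tr h_+(A)-\tr h_+(A_{|v^\perp}).
\]
Whenever $A_{|v^\perp}\succeq\ell_*I$,
\[
\Lambda(v)=v'Av-\lambda_0+(d-2)\log(\lambda_0v'A^{-1}v)+2\log\{(u_0'v)^2\},
\]
which is the usual likelihood ratio with two corrections. A term like the first correction also appears in the random-effects likelihood of Chamberlain and Imbens (2004). The second comes from conditioning on $\lambda_0$.

\subsection{Size Control}

\begin{thm}\label{thm:size}
Let $m_X\ge1$, $m_W\ge0$ and $k>m$. Under $H_0'$, the following hold.
\begin{enumerate}
\item[(a)] For all $x>0$, $\ \P\big(\min\{MLR,h_+(\lambda_1)\}\ge x\mid\lambda_0\big)\le\P(\chi^2_{m_X}\ge x)$.
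\item[(b)] If $m_X=1$, then $\P(MLR\ge x\mid\lambda_0)\le\P(\chi^2_1\ge x)$ for all $x>0$.
\item[(c)] For every $\alpha\in(0,1)$, $\ \P(\phi\text{ rejects}\mid\lambda_0)\le\alpha$.
\end{enumerate}
\end{thm}

The bound in (b) has one degree of freedom for every $k$, whereas the weak-instrument bound of Wang and Zivot (1998) for the unmodified likelihood ratio has $k$. As the statements are conditional on $\lambda_0$, they continue to hold after an overidentification pretest based on $\lambda_0$.

The proof has three ingredients. Under $H_0'$, choose an orthonormal basis of $\R^{m+1}$ whose first vector $v\in L$ satisfies $\M v=0$. Then $\Xi=(S,T)$, where $S\sim\mathcal N(0,I_k)$ is independent of the $k\times m$ matrix $T$. Also $L=\R\times L_0$, with $L_0\subset\R^m$ of dimension $m_W$. Let $B=T'T$. Almost surely $0<\lambda_0<\lambda_{\min}(B)$, so we can define
\[
C=B-\lambda_0I,\qquad \zeta=C^{-1/2}T'S .
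\]
Since $A-\lambda_0I$ is singular, $S'S=\lambda_0+|\zeta|^2$, and so
\begin{equation}\label{eq:factor}
A-\lambda_0I=(\zeta,C^{1/2})'(\zeta,C^{1/2}).
\end{equation}

\begin{lem}\label{lem:dens}
Given $(T,\lambda_0)$, the density of $\zeta$ is proportional to
\begin{equation}\label{eq:dens}
e^{-|\zeta|^2/2}(1+\zeta'B^{-1}\zeta)^{d/2-1}(1+\zeta'C^{-1}\zeta)\ \propto\ \exp\{-\tfrac12\tr h(B+\zeta\zeta')\}.
\end{equation}
\end{lem}

\begin{proof}
Given $T$, the variables $T'S\sim\mathcal N(0,B)$ and $Q=S'M_TS\sim\chi^2_d$ are independent. Hence $(S'S,T'S)$ has density proportional to $e^{-S'S/2}Q^{d/2-1}$. The map $(\lambda_0,\zeta)\mapsto(S'S,T'S)=(\lambda_0+|\zeta|^2,C^{1/2}\zeta)$ is one-to-one from $(0,\lambda_{\min}(B))\times\R^m$ onto a set of probability one. Its Jacobian is $(1+\zeta'C^{-1}\zeta)\det C^{1/2}$, and $Q=\lambda_0(1+\zeta'B^{-1}\zeta)$. This gives the first expression. The second follows from $\det(B+\zeta\zeta')=(1+\zeta'B^{-1}\zeta)\det B$ and the same identity for $C$.
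\end{proof}

The next result is the main step. It holds with equality for centred normal distributions, where $F$ is linear.

\begin{prop}\label{prop:key}
Let $F$ be a finite convex function on the symmetric $m\times m$ matrices, and let $\zeta$ have a smooth density $f(\zeta)\propto\exp\{-F(\zeta\zeta')/2\}$. For a linear subspace $E\subset\R^m$ of codimension $q\ge1$, let
\[
\Delta(\zeta)=\inf_{\zeta_0\in E}\Big[F(\zeta\zeta')-F\big(\zeta\zeta'-(\zeta-\zeta_0)(\zeta-\zeta_0)'\big)\Big].
\]
Then $\P(\Delta(\zeta)\ge x)\le\P(\chi^2_q\ge x)$ for all $x>0$.
\end{prop}

\begin{proof}
See Appendix \ref{app:key}.
\end{proof}

When $B$ has a small eigenvalue, the density \eqref{eq:dens} can be bimodal, and we use a different bound.

\begin{lem}\label{lem:weak}
If $\lambda_{\min}(B)<\ell_*$, then $\P(h_+(\lambda_1)\ge x\mid T,\lambda_0)\le\P(\chi^2_1\ge x)$ for all $x>0$.
\end{lem}

\begin{proof}
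See Appendix \ref{app:weak}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}]
Let $R$ be any $m\times(m+1)$ matrix with $R'R=A-\lambda_0I$, and let $G=\lambda_0I+RR'$. The eigenvalues of $G$ are $\lambda_1,\dots,\lambda_m$. For a unit vector $v$, those of $A_{|v^\perp}$ are the eigenvalues of $\lambda_0I+R(I-vv')R'$. Therefore
\begin{equation}\label{eq:eta}
\Lambda(v)=\tr h_+(G)-\tr h_+(G-\eta\eta'),\qquad\eta=Rv .
\end{equation}
As $h_+$ is nondecreasing, shrinking $\eta$ towards zero cannot increase the right-hand side.

(a) Condition on $(T,\lambda_0)$. If $\lambda_{\min}(B)<\ell_*$, Lemma \ref{lem:weak} gives the result. Otherwise $B+\zeta\zeta'\succeq\ell_*I$ for all $\zeta$. By Lemma \ref{lem:dens}, Proposition \ref{prop:key} then applies with the convex function $F(\cdot)=\tr h_+(B+\cdot)$. Take $E=C^{1/2}L_0$, which has codimension $m_X$. Take $R=(\zeta,C^{1/2})$, so that $G=B+\zeta\zeta'$. For $\zeta_0=C^{1/2}g$ with $g\in L_0$, the unit vector $v=(1,-g')'/\sqrt{1+|g|^2}$ lies in $L$, and
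\[
Rv=(\zeta-\zeta_0)/\sqrt{1+|g|^2}.
\]
Hence $MLR\le\Delta(\zeta)$ by \eqref{eq:eta}, and (a) follows.

(b) If $m_X=1$, then $L$ contains a unit vector $v$ in the span of $u_0$ and $u_1$. The eigenvalues of $A_{|v^\perp}$ include $\lambda_2,\dots,\lambda_m$, so $MLR\le h_+(\lambda_1)$. Now use (a).

(c) By (a), it suffices to show that rejection implies $MLR\ge\chi$. Fix a unit $v\in L$ and use \eqref{eq:eta} with $G=\diag(\lambda_1,\dots,\lambda_m)$ and $\eta_j=\sqrt{\lambda_j-\lambda_0}\,u_j'v$. Rejection gives $\sum_j\eta_j^2/c_j>1$. Shrink $\eta$ until the weights $p_j=\eta_j^2/c_j$ sum to one. Then $\eta\eta'\preceq\diag(c_1,\dots,c_m)$, so $G-\eta\eta'\succeq\ell_*I$. Put
\[
r_j=1-\frac{c_j}{\lambda_j},\qquad s_j=1-\frac{\lambda_0c_j}{(\lambda_j-\lambda_0)(\lambda_j-c_j)},\qquad\text{so that}\quad r_js_j=1-\frac{c_j}{\lambda_j-\lambda_0}.
\]
Evaluating the determinants in \eqref{eq:eta} gives
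\[
\Lambda(v)\ge\sum p_jc_j+(d-2)\log\sum p_jr_j+2\log\sum p_jr_js_j .
\]
Both $r_j$ and $s_j$ are positive and nondecreasing in $j$, so $\sum p_jr_js_j\ge\sum p_jr_j\sum p_js_j$. Jensen's inequality and \eqref{eq:cj} now give
\[
\Lambda(v)\ge\sum p_j(c_j+d\log r_j+2\log s_j)=\chi.\qedhere
\]
\end{proof}

\section{Asymptotic Power Comparisons and Feasible Test}\label{sec:power}

\subsection{Power Bound Comparison}

Let $m_X=1$ and fix $\alpha$. We call a test \emph{invariant} if it is unchanged by $\Xi\mapsto O\Xi P$ for all orthogonal $O$ and $P$ with $PL=L$. These transformations preserve the testing problem, and all tests in Section \ref{sec:fs} are invariant. We call a test \emph{valid} if its size is at most $\alpha$.

We consider arbitrary sequences of models, along which $k$, $m$, $\M$ and $L$ may all change. The identification condition is
\begin{equation}\label{eq:eps}
\epsilon:=\frac{m(\kappa_1+k)}{\kappa_1^2}\to0 .
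\end{equation}
For fixed $m$ this says that $\kappa_1/\sqrt k\to\infty$. The other eigenvalues may grow at any rates, and the alternatives need not be local. Let $\pi(\delta)=\P\{(\mathcal N(0,1)+\delta)^2>\chi\}$, with $\delta$ as in \eqref{eq:delta}.

\begin{thm}\label{thm:power}
Let $m_X=1$.
\begin{enumerate}
\item[(a)] Under \eqref{eq:eps}, the rejection probability of $\phi$ is $\pi(\delta)+o(1)$.
\item[(b)] Under \eqref{eq:eps}, every sequence of valid invariant tests has rejection probability at most $\pi(\delta)+o(1)$.
\item[(c)] If $m$ is fixed and \eqref{eq:eps} fails, no sequence of valid invariant tests has power tending to one.
\end{enumerate}
\end{thm}

\begin{proof}
See Appendix \ref{app:power}.
\end{proof}

Parts (a) and (b) say that $\phi$ is asymptotically uniformly most powerful invariant. For fixed $m$, the three parts together show that $\phi$ is consistent whenever some valid invariant test is. Part (a) with $\delta=0$ and Theorem \ref{thm:size} show that the size of $\phi$ is exactly $\alpha$ for every $k$ and $m_W$. For a single regressor, related power bounds are due to Andrews and Stock (2005) and Chioda and Jansson (2009), and the $\sqrt k$ threshold for consistent testing appears in Mikusheva and Sun (2022).

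The earlier tests do not attain the bound. The following design has a strongly instrumented regressor under test and a nuisance regressor with many weak instruments.

\begin{prop}\label{prop:comp}
Let $m_X=m_W=1$, $\Omega=I_3$, $\beta=\gamma=0$, $\Theta=\diag(0,k^2,k^{3/4})$ and $\beta_0=k^{-15/16}$. As $k\to\infty$, the power of $\phi$ tends to one, while
\begin{enumerate}
\item[(a)] any test based on the eigenvalues of $A_{|L}$, including those of GKM and HW, has power at most its size plus $o(1)$;
\item[(b)] the power of the subvector CLR test tends to zero;
\item[(c)] the subvector LM test has power at most $\alpha+o(1)$.
\end{enumerate}
\end{prop}

\begin{proof}
See Appendix \ref{app:comp}.
\end{proof}

By (a), conditioning the $AR$ statistic on more eigenvalues of the restricted matrix cannot close this gap.

\subsection{Feasible Test}

Now fix $k$ and $m$, let $m_X\ge1$, and allow random instruments and non-normal errors. The feasible test $\hat\phi$ is computed from $\hat\Xi=(n\hat H)^{-1/2}Z'Y\hat\Omega^{-1/2}$, with $\hat\Omega$ replacing $\Omega$ in $L$. Under homoskedasticity, $\hat H=Z'Z/n$ and $\hat\Omega=Y'M_ZY/(n-k)$.

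\begin{thm}\label{thm:feas}
Consider any sequence of distributions satisfying $H_0$. Suppose that there are nonrandom positive definite matrices $\Omega_n$, $H_n$ and $Q_n$, with eigenvalues bounded away from zero and infinity, such that
\begin{enumerate}
\item[(i)] $\hat\Omega-\Omega_n$, $\hat H-H_n$ and $Z'Z/n-Q_n$ tend to zero in probability;
\item[(ii)] $(nH_n)^{-1/2}Z'V\Omega_n^{-1/2}$ converges in distribution to a matrix of independent standard normal variables.
\end{enumerate}
Then $\limsup_n\P(\hat\phi\text{ rejects})\le\alpha$.
\end{thm}

\begin{proof}
See Appendix \ref{app:feas}.
\end{proof}

Nothing is assumed about $\Pi$, so size control is uniform in the strength of identification. Conditions (i) and (ii) hold for i.i.d.\ homoskedastic data if $Z_i$, $V_i$ and $Z_i\otimes V_i$ have uniformly bounded moments of some order above two and the second moment matrices of $Z_i$ and $V_i$ are uniformly nonsingular. They also allow heteroskedasticity under which the covariance matrix of $V_i\otimes Z_i$ is approximately a Kronecker product with consistently estimated factors, in the spirit of Guggenberger, Kleibergen and Mavroeidis (2024).

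\section{Concluding Remarks}\label{sec:conc}

For a single coefficient in the homoskedastic model, finite-sample robustness to weakly identified nuisance parameters costs no first-order power under either strong or many weak instruments. Achieving this takes one eigendecomposition and $m$ scalar equations.

Some questions remain open. When $\kappa_1=O(\sqrt k)$ we prove validity but no optimality, and the HW or CLR test may be more powerful there. For $m_X>1$, the first step of $\phi$ gives up power under partial identification. Our results for growing $k$ assume normal errors and known $\Omega$. We do not treat singular $\Omega$, which arises when $X$ is exogenous, or general heteroskedasticity.

\appendix
\section{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\subsection{Proof of Proposition \ref{prop:key}}\label{app:key}

We split the distribution into rays that start on $E$, and compare each ray with a chi distribution. Suppose first that $q<m$. Use orthonormal coordinates $\zeta=(\xi,w)\in\R^q\times\R^{m-q}$ in which $E=\{\xi=0\}$. Let $\mathcal D\subset\R^{m-q}$ be an open ball centred at zero. It suffices to prove the bound conditionally on $w\in\mathcal D$ and then let the radius tend to infinity.

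\medskip\noindent\emph{Step 1: the decomposition.} Since $f$ is even, $\partial_{\xi_j}f(0,z)$ is odd in $z$ and integrates to zero over $\mathcal D$. Hence, for $j=1,\dots,q$, the Neumann problem
\begin{equation}\label{eq:pde}
\operatorname{div}\big(f(0,z)\nabla\varphi_j(z)\big)=-\partial_{\xi_j}f(0,z)\ \text{ in }\mathcal D,\qquad\partial_{\mathrm n}\varphi_j=0\ \text{ on }\partial\mathcal D,
\end{equation}
has a solution that is smooth on $\overline{\mathcal D}$. Here $\mathrm n$ is the outward normal. Write $\varphi=(\varphi_1,\dots,\varphi_q)'$ and $\tau_\xi(z)=z+\sum_j\xi_j\nabla\varphi_j(z)$.

For $\xi\in\R^q$ and $w\in\mathcal D$, minimise $\frac12|z-w|^2+\xi'\varphi(z)$ over $z\in\overline{\mathcal D}$. At a boundary point the outward derivative is $(z-w)'\mathrm n>0$. Every minimiser is therefore interior, and satisfies $\tau_\xi(z)=w$ and $\nabla\tau_\xi(z)\succeq0$. Every minimiser is also a subgradient of the convex function $w\mapsto\max_z\{w'z-\frac12|z|^2-\xi'\varphi(z)\}$. So for each $\xi$ the minimiser is unique for almost every $w$.

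For $z\in\mathcal D$, let $\mathcal K_z$ be the set of $\xi$ such that $\tau_\xi(z)\in\mathcal D$ and $z$ is a minimiser for $(\xi,\tau_\xi(z))$. The second requirement reads
\[
\tfrac12|\tilde z-z|^2+\sum_j\xi_j\big[\varphi_j(\tilde z)-\varphi_j(z)-\nabla\varphi_j(z)'(\tilde z-z)\big]\ge0\quad\text{for all }\tilde z\in\overline{\mathcal D}.
\]
Thus $\mathcal K_z$ is convex and contains zero. By the area formula for each $\tau_\xi$ and Fubini's theorem, every measurable $g\ge0$ satisfies
\[
\int_{\R^q\times\mathcal D}gf=\int_{\mathcal D}\int_{\mathcal K_z}(gf)(\xi,\tau_\xi(z))\det\nabla\tau_\xi(z)\,d\xi\,dz .
\]
Write $\xi=s\omega$ with $|\omega|=1$. It is enough to prove the bound for the distribution of $s$ given $(z,\omega)$.

\medskip\noindent\emph{Step 2: the density on a ray.} Put $\zeta_0=(0,z)$, $\eta=(\omega,\sum_j\omega_j\nabla\varphi_j(z))$ and $N=\sum_j\omega_j\nabla^2\varphi_j(z)$. The ray is $\zeta(s)=\zeta_0+s\eta$. Its mass lies on the interval $\mathcal J$ of those $s\ge0$ for which $s\omega\in\mathcal K_z$ and $I+sN\succ0$. This interval contains zero, and we may assume that it has positive length. On $\mathcal J\times\R$ define the convex function
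\[
\Phi(s,t)=F\big(\zeta_0\zeta_0'+s(\zeta_0\eta'+\eta\zeta_0')+t\eta\eta'\big)-2\log\det(I+sN).
\]
The density of $s$ on $\mathcal J$ is proportional to $s^{q-1}\exp\{-\Phi(s,s^2)/2\}$, and
\[
\Delta(\zeta(s))\le\Phi(s,s^2)-\Phi(s,0).
\]
Equation \eqref{eq:pde} says that $f(\zeta(s))\det(I+sN)$, and hence $\Phi(s,s^2)$, has zero derivative at $s=0$. Since $F$ is locally Lipschitz, $\Phi(s,0)=\Phi(s,s^2)+O(s^2)$. The convex function $\Phi(\cdot,0)$ therefore has zero right derivative at zero, and so is nondecreasing on $\mathcal J$.

If $q=m$, use ordinary polar coordinates, with $\zeta_0=0$ and no determinant. Then $\Phi(\cdot,0)$ is constant, and the same conclusions hold.

\medskip\noindent\emph{Step 3: the comparison.} Suppose that $s_1\in\mathcal J$ and $\Delta(\zeta(s_1))\ge x$, and let $\Phi_1=\Phi(s_1,s_1^2)$. For $s=rs_1\in\mathcal J$, we have the identity
\[
(s,s^2)=r^2(s_1,s_1^2)+(1-r^2)(\bar s,0),\qquad\bar s=\frac{rs_1}{1+r}<s_1 .
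\]
Moreover $\Phi(\bar s,0)\le\Phi(s_1,0)\le\Phi_1-x$. Convexity along the line through $(\bar s,0)$ and $(s_1,s_1^2)$ gives
\[
\Phi(s,s^2)\le\Phi_1+(r^2-1)x\ \text{ if }r\le1,\qquad\Phi(s,s^2)\ge\Phi_1+(r^2-1)x\ \text{ if }r\ge1 .
\]
The odds of $s\ge s_1$ against $s<s_1$ are thus at most
\[
\int_1^\infty r^{q-1}e^{-xr^2/2}dr\Big/\int_0^1r^{q-1}e^{-xr^2/2}dr=\frac{\P(\chi^2_q\ge x)}{\P(\chi^2_q<x)} .
\]
Letting $s_1$ decrease to the infimum of the points with $\Delta(\zeta(s_1))\ge x$ completes the proof.

\subsection{Proof of Lemma \ref{lem:weak}}\label{app:weak}

\emph{Step 1: reduction to one dimension.} Take $B=\diag(b,b_2,\dots,b_m)$ with $b<\ell_*$ its smallest eigenvalue, and let $g=b-\lambda_0>0$. Condition also on $\zeta_2,\dots,\zeta_m$, and put
\[
n_1=1+\sum_{i\ge2}\frac{\zeta_i^2}{b_i},\qquad n_0=1+\sum_{i\ge2}\frac{\zeta_i^2}{b_i-\lambda_0}\ge n_1,\qquad s=\frac{|\zeta_1|}{\sqrt{n_1}} .
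\]
The first diagonal entry of $(B+\zeta\zeta')^{-1}$ is $1/(b+s^2)$, so $\lambda_1\le b+s^2$. Let $w(s)=h(b+s^2)-h(\ell_*)$, which has its minimum zero at $s_0=\sqrt{\ell_*-b}$. By \eqref{eq:dens}, the density of $s$ is proportional to
\[
e^{-w(s)/2}\cdot e^{-(n_1-1)s^2/2}\,\frac{g+s^2n_1/n_0}{g+s^2}.
\]
The factors after the first are nonincreasing, so they make $s$ stochastically smaller. It therefore suffices to show that
\begin{equation}\label{eq:good}
\int_{s_1}^\infty e^{-w/2}\le\P\big(\chi^2_1\ge w(s_1)\big)\int_0^\infty e^{-w/2}\qquad\text{for all }s_1>s_0 .
\end{equation}

\noindent\emph{Step 2: a sufficient condition.} Any function $w$ with $w(s_0)=w'(s_0)=0$ satisfies \eqref{eq:good} if
\begin{equation}\label{eq:suff}
w''\ge2\ \text{ on }[s_0,\infty)\qquad\text{and}\qquad\int_0^\infty e^{-w/2}\ge\sqrt{\pi/2}.
\end{equation}
Indeed, $(w')^2-4w$ is then nondecreasing beyond $s_0$, so $(\sqrt w)'\ge1$ there, and we can change variables to $\sqrt w$.

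For $\tau>0$, the function $w_\tau(s)=s^2-\tau-\tau\log(s^2/\tau)$, with minimiser $\sqrt\tau$, satisfies \eqref{eq:suff}. Its second derivative exceeds 2. With $a=\tau/2$, the integral is $2^{-1/2}\Gamma(a+\frac12)(e/a)^a$, which tends to $\sqrt{\pi/2}$ as $a\to0$. It is nondecreasing in $a$, because concavity of the digamma function $\psi$ gives $\psi(a+\frac12)\ge\int_a^{a+1}\psi=\log a$.

\medskip\noindent\emph{Step 3: comparison with $w_\tau$.} Let $\ell_-=(d-2)\lambda_0/\ell_*$, so that $\ell_*+\ell_-=\lambda_0+d$ and $h'(\ell)=(\ell-\ell_*)(\ell-\ell_-)/\{\ell(\ell-\lambda_0)\}$. With $\ell=b+s^2$ and $\tau=s_0^2$,
\[
w'=\rho\,w_\tau',\qquad\rho=\frac{\ell-b}{\ell-\lambda_0}\cdot\frac{\ell-\ell_-}{\ell}.
\]
Suppose that $\rho$ is nondecreasing. Then so is $w/w_\tau$, which is a weighted average of $\rho$ between $s_0$ and $s$. With $r=w(s_1)/w_\tau(s_1)$, we get $w\le rw_\tau$ below $s_1$ and $w\ge rw_\tau$ above $s_1$. Since $rw_\tau(s)=w_{r\tau}(\sqrt r s)$, Step 2 yields \eqref{eq:good}.

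If $d\ge2$, then $0\le\ell_-<\lambda_0$, and both factors of $\rho$ are positive and nondecreasing. If $d=1$, then $-1<\ell_-<0$, $s_0^2=1-\ell_--g$ and
\[
1-\rho=\frac{(1-s_0^2)\ell-b\ell_-}{\ell(\ell-\lambda_0)},
\]
so $\rho$ is nondecreasing provided that $s_0\le1$.

\medskip\noindent\emph{Step 4: the case $d=1$, $s_0>1$.} We check \eqref{eq:suff} directly. Here $g<1<s_0^2$, so $2s^2\ge\ell-\lambda_0$ for $s\ge s_0$, and
\[
w''/2=h'+2s^2h''\ge h'+(\ell-\lambda_0)h''=1+\lambda_0/\ell^2\ge1 .
\]
Next, $w'/2=s-\sigma(s)/s$, where $\sigma(s)=2s^2/(g+s^2)-s^2/(b+s^2)\le2$. The sign of $\sigma(s)-1$ is that of $(b-2g)s^2-bg$. This is negative at zero, and positive at $s_0$ because $\sigma(s_0)=s_0^2$. Hence $\sigma\ge1$ beyond $s_0$. Integrating these bounds on $w'$ gives
\begin{align*}
\int_0^\infty e^{-w/2}&\ge\int_0^{s_0}\frac{s^2}{s_0^2}e^{(s_0^2-s^2)/2}ds+\int_{s_0}^\infty\frac s{s_0}e^{(s_0^2-s^2)/2}ds\\
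&\ge\frac{s_0}3+\frac{s_0^3}{15}+\frac1{s_0}\ge\frac{2s_0}5+\frac1{s_0}\ge\sqrt{8/5}>\sqrt{\pi/2}.
\end{align*}

\subsection{Proof of Theorem \ref{thm:power}}\label{app:power}

Write $F_1\approx F_2$ if $(1-o_p(1))F_2\preceq F_1\preceq(1+o_p(1))F_2$. We use the standard bound $\|N'N-aI\|=O_p(\sqrt{ab}+b)$ for an $a\times b$ standard normal matrix $N$, which holds uniformly in $a$ and $b$ (Vershynin, 2018, Theorem 4.6.1).

We also need an identity. Suppose that $A-\lambda I=(\theta,I)'C(\theta,I)$ with $C\succ0$ and $\lambda>0$. Then
\begin{equation}\label{eq:K}
(A-\lambda I)^2A^{-1}=(\theta,I)'K(\theta,I),\qquad K^{-1}=C^{-1}+\lambda C^{-1}(I+\theta\theta')^{-1}C^{-1}.
\end{equation}
This holds because the left-hand side is $R'\{I+\lambda(RR')^{-1}\}^{-1}R$ with $R=C^{1/2}(\theta,I)$.

\subsubsection*{Part (a)}

\emph{Step 1: matrix approximations.} Condition \eqref{eq:eps} means that $m/\kappa_1\to0$ and $\sqrt{km}/\kappa_1\to0$. Take the null vector of $\M$, which need not lie in $L$, as the first basis vector. Define $S,T,B,C$ as before, and let $D=\E(T)'\E(T)$, whose smallest eigenvalue is $\kappa_1$. Let
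\[
\I=(D^{-1}+kD^{-2})^{-1},\qquad\text{so that}\quad\|\I^{-1}\|=\epsilon/m .
\]
Rotate the rows so that $\E(T)=(D^{1/2},0)'$. With $N=T-\E(T)$ and $N_1$ its first $m$ rows,
\[
B=D+D^{1/2}N_1+N_1'D^{1/2}+N'N,
\]
where $\|N_1\|=O_p(\sqrt m)$ and $\|N'N-kI\|=O_p(\sqrt{km})$. Also $\lambda_0=k+O_p(\sqrt{km})$: it is at most $S'S$, and the last $d$ rows of $\Xi$, which have mean zero, give the lower bound.

For $t\in\{k,\lambda_0\}$ let $C_t=B-tI$. These bounds give $C_t\approx D$ and $\|C_t^{-1}D^{1/2}\|=O_p(\kappa_1^{-1/2})$. From $C_t^{-1}-D^{-1}=-C_t^{-1}(C_t-D)D^{-1}$ we obtain, uniformly in $a\in\R^m$,
\begin{align*}
\sqrt k\,|(C_t^{-1}-D^{-1})a|&\le\|C_t^{-1}(D^{1/2}N_1+N'N-tI)\|\sqrt k\,|D^{-1}a|\\
&\quad+\sqrt k\,\|C_t^{-1}N_1'\|\,|D^{-1/2}a|\ =\ o_p(1)\,(a'\I^{-1}a)^{1/2}.
\end{align*}
Since also $|t-k|C_t^{-2}\preceq o_p(1)C_t^{-1}$,
\begin{equation}\label{eq:var}
BC_t^{-2}=C_t^{-1}+tC_t^{-2}\approx\I^{-1}.
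\end{equation}
Let $z=B^{-1/2}T'S$, which is $\mathcal N(0,I_m)$ given $T$, and let $\theta=C^{-1}B^{1/2}z$. Then $|\theta|^2=O_p(\epsilon)$ by \eqref{eq:var}. By \eqref{eq:factor}, identity \eqref{eq:K} applies with $\lambda=\lambda_0$, and $K\approx\I$.

\medskip\noindent\emph{Step 2: the critical values.} With probability tending to one, $\lambda_1-\lambda_0\ge\lambda_{\min}(C)\ge\kappa_1/2$. Uniformly in $\ell\ge\lambda_0+\kappa_1/4$, we have $\ell/(\ell-\lambda_0)^2=o_p(1)$ and
\[
h'(\ell)=\frac{\ell-\lambda_0}{\ell}\Big[1+\frac{\lambda_0-d+2}{\ell-\lambda_0}-\frac{2\ell}{(\ell-\lambda_0)^2}\Big]=\frac{\ell-\lambda_0}\ell\,(1+o_p(1)).
\]
For fixed $r>0$, a step of length $r\lambda_j/(\lambda_j-\lambda_0)=o_p(\lambda_j-\lambda_0)$ down from $\lambda_j$ thus lowers $h_+$ by $r+o_p(1)$, uniformly in $j$. Hence $h_+(\lambda_1)\to\infty$ in probability, and $c_j=(1+o_p(1))\chi\lambda_j/(\lambda_j-\lambda_0)$ uniformly in $j$. It follows that $\chi\Psi\approx(A-\lambda_0I)^2A^{-1}$. Writing $v=(v_0,v_1')'$, Step 1 gives
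\[
\chi\lambda_{\min}(\Psi_{|L})=(1+o_p(1))\,\delta(\theta)^2,\qquad\delta(\theta)^2:=\min_{v\in L,\ |v|=1}(v_1+\theta v_0)'\I(v_1+\theta v_0).
\]
Note that $\delta(0)=\delta$.

\medskip\noindent\emph{Step 3: reduction to a ratio.} Let $(e_0,e_1')'$ be normal to $L$. If $e_1=0$, then $\delta(\theta)^2=\delta^2\ge m/\epsilon\to\infty$ and the claim holds. Otherwise put $\sigma^2=e_1'\I^{-1}e_1$ and $\tau(\theta)=(e_1'\theta-e_0)/\sigma$. We claim that, with $1/0=\infty$,
\begin{equation}\label{eq:sandwich}
\frac1{|\tau(\theta)|}\le\frac1{\delta(\theta)}\le\frac{1+|\theta|}{|\tau(\theta)|}+\|\I^{-1}\|^{1/2}.
\end{equation}
In terms of $w=v_1+\theta v_0$, the constraint $v\in L$ reads $e_1'w=v_0\sigma\tau(\theta)$. The choice $v_0=1$, $w=\tau(\theta)\I^{-1}e_1/\sigma$ has $|v|\ge1$, which gives the first inequality. At the minimiser, $|v_0\tau(\theta)|\le\delta(\theta)$ and $|w|\le\|\I^{-1}\|^{1/2}\delta(\theta)$. Together with $1\le|v_0|(1+|\theta|)+|w|$, this gives the second.

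\medskip\noindent\emph{Step 4: normality.} Expanding $C^{-1}$ around $C_k^{-1}$,
\[
e_1'\theta/\sigma=\sum_{j\ge0}(\lambda_0-k)^jU_j,\qquad U_j=e_1'C_k^{-j-1}B^{1/2}z/\sigma .
\]
Given $T$, each $U_j$ is normal with mean zero. By \eqref{eq:var}, $U_0$ has conditional variance $1+o_p(1)$. With probability tending to one, every $U_j$ has conditional standard deviation at most $2(2/\kappa_1)^j$. Fix $r\in(0,1)$. With probability tending to one, $|\lambda_0-k|\le r\kappa_1/2$. The sum over $j\ge1$ is then bounded by $\sum_{j\ge1}(r\kappa_1/2)^j|U_j|$, whose conditional mean is at most $2r/(1-r)$. As $r$ is arbitrary, $\tau(\theta)-\tau(0)$ converges in distribution to $\mathcal N(0,1)$.

Along any subsequence with $\delta\to\delta_\infty\in[0,\infty]$, \eqref{eq:sandwich} gives first $|\tau(0)|\to\delta_\infty$, and then $\delta(\theta)\to|\mathcal N(0,1)+\delta_\infty|$ in distribution. This proves (a).

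\subsubsection*{Parts (b) and (c)}

\emph{A reduction.} Take a unit vector $v\in L$ as the first basis vector, write $\Xi=(S,T)$, and let $\mu=\M v$. Let $\P_t$ be the law under which $\E(S)=t\mu$ and $\E(T)$ is unchanged. Then $\P_0$ satisfies $H_0'$ and $\P_1$ is the true law. The reflection $I-2vv'$ preserves $L$, so an invariant test has the same power under $\P_1$ and $\P_{-1}$.

An invariant test is a function of $A$, and hence of $T$, $z=B^{-1/2}T'S$ and $Q=S'M_TS$. Given $T$, the last two are independent, with
\[
z\sim\mathcal N(t\mu_T,I),\quad|\mu_T|=|P_T\mu|,\qquad Q\sim\chi^2_d(t^2\nu),\quad\nu=|M_T\mu|^2 .
\]
The density ratio of $\chi^2_d(\nu)$ to $\chi^2_d$ is $e^{-\nu/2}\sum_js^j/\{j!\prod_{i=0}^{j-1}(1+2i/d)\}$, where $s=\nu Q/(2d)$. The product is at most $e^{j(j-1)/d}$. Jensen's inequality with Poisson weights then bounds the ratio below by $\exp(-\nu/2+s-s^2/d)$. Taking expectations, the Kullback-Leibler divergence satisfies
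\begin{equation}\label{eq:KL}
\mathrm{KL}\big(\chi^2_d\,\|\,\chi_d^2(\nu)\big)\le\nu^2/d .
\end{equation}

\noindent\emph{Part (b).} We may pass to a subsequence with $\delta\to\delta_\infty<\infty$. Let $v$ attain the minimum in \eqref{eq:delta}. The squared sine of its angle with the null vector of $\M$ is at most $\delta^2\epsilon/m\to0$. Hence $\M=\E(T)(\vartheta,I)$ with $|\vartheta|\to0$, and $D=\E(T)'\E(T)$ has smallest eigenvalue at least $\kappa_1/(1+|\vartheta|^2)$. Identity \eqref{eq:K}, applied to $\Theta+kI$ with $\lambda=k$, gives
\[
\vartheta'D^2(D+kI)^{-1}\vartheta\le\delta^2 .
\]
With $g=(D+kI)^{-1}D\vartheta$, it follows that
\[
\E(\nu)\le\E|\mu-Tg|^2=k\,\vartheta'D(D+kI)^{-1}\vartheta=O(k/\kappa_1)=o(\sqrt d),
\]
where the last step uses $k\le\sqrt{dk}+m$. By \eqref{eq:KL} and Pinsker's inequality, giving $Q$ its null distribution changes power by $o(1)$.

Next, $T'\mu=D\vartheta+N'\mu$ with $N=T-\E(T)$, and $\E|N'\mu|^2=m\vartheta'D\vartheta=O(m(\kappa_1+k)/\kappa_1)$. As in Step 1, $B\approx D+kI$. Therefore
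\[
|\mu_T|\le(1+o_p(1))\Big(\delta+\frac{|N'\mu|}{\sqrt{\kappa_1+k}}\Big)=\delta+o_p(1).
\]
Let $\pi_a(r)$ be the power of the two-sided level $a$ normal test at mean $r\ge0$. It is concave in $a$ and increasing in $r$. Let $a(T)$ be the conditional rejection probability under $\P_0$, so that $\E\,a(T)\le\alpha$. By the Neyman-Pearson lemma, the average conditional power against the means $\pm\mu_T$ is at most $\pi_{a(T)}(|\mu_T|)$. For any $r>\delta_\infty$, Jensen's inequality thus bounds the power by $\pi_\alpha(r)+o(1)$. This proves (b).

\medskip\noindent\emph{Part (c).} Along a subsequence, $\kappa_1=O(\sqrt k)$ and $k$ is either bounded or divergent. Choose a unit $v\in L$ in the span of the eigenvectors of $\Theta$ for $\kappa_0$ and $\kappa_1$. Then $|\mu|^2\le\kappa_1$ and $|\E(T)'\mu|\le|\Theta v|\le\kappa_1$. In particular, $\nu^2/d$ is bounded. If $k$ is bounded, so is $|\mu_T|$. If $k\to\infty$, then $B\succeq(k/2)I$ with probability tending to one, and $|\mu_T|^2=O_p((\kappa_1^2+m\kappa_1)/k)=O_p(1)$.

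The law of $T$ is the same under $\P_0$ and $\P_1$. By \eqref{eq:KL}, the conditional divergence $\mathrm{KL}(\P_0\|\P_1)$ for $(z,Q)$ is at most $|\mu_T|^2/2+\nu^2/d=O_p(1)$. So the law of $(T,z,Q)$ under $\P_0$ is contiguous to its law under $\P_1$. The acceptance probability is at least $1-\alpha$ under $\P_0$, and therefore cannot tend to zero under $\P_1$.

\subsection{Proof of Proposition \ref{prop:comp}}\label{app:comp}

Here $\epsilon=O(k^{-1/2})$ and $\delta^2/k^{1/8}\to1$, so $\phi$ is consistent by Theorem \ref{thm:power}(a). The normal to $L$ is $e=(\beta_0,1,0)'$.

(a) Apply the reduction of Appendix \ref{app:power} to the two columns $S=\Xi v$, with $v\propto(1,-\beta_0,0)'$, and $T=\Xi(0,0,1)'$. These determine $A_{|L}$, and $k-1$ takes the place of $d$. We have $|\mu|^2\le k^{1/8}$, and $\mu$ is orthogonal to $\E(T)$. By rotational symmetry, $\E|P_T\mu|^2\le|\mu|^2/(k-1)\to0$. Also $\nu^2/(k-1)\to0$. The laws of $A_{|L}$ under $\P_0$ and $\P_1$ therefore merge in total variation.

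(b) In the notation of the proof of Theorem \ref{thm:power}(a), both $k^2\sigma^2$ and $k^2e_1'C^{-1}e_1$ tend to one in probability. The first inequality in \eqref{eq:sandwich}, with $C$ in place of $\I$, gives $LR\le(1+o_p(1))\tau(\theta)^2=O_p(k^{1/8})$. By interlacing with the $(y,W)$ block of $A$, we have $t\le\lambda_1\le k+2k^{3/4}$ with probability tending to one. The variable \eqref{eq:clr} exceeds $c>0$ if and only if $q_1>c\{1-q_0/(c+t)\}$. For $c=k^{3/16}$ and all such $t$, the right-hand side is at most $O_p(k^{-1/16})$. So the critical value exceeds $k^{3/16}$ with probability tending to one.

(c) For unit $v$, we have $v'Av-1/(v'A^{-1}v)=\min_sv'(A-sI)^2A^{-1}v$. Take $s=\lambda_1$ and $v\propto u_1-(e'u_1/e'u_2)u_2$, which lies in $L$. The LM statistic is then at most $\lambda_2(e'u_1/e'u_2)^2$, where $\lambda_2/k^2$ and $|e'u_2|$ tend to one in probability. Index the coordinates by $y,X,W$. Since $u_1$ is orthogonal to $u_0\propto(1,-\theta')'$, we have $|u_{1y}|\le|\theta|=O_p(k^{-1/4})$. The $X$ row of $Au_1=\lambda_1u_1$ gives
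\[
u_{1X}=-\frac{A_{XW}u_{1W}+A_{Xy}u_{1y}}{A_{XX}-\lambda_1}.
\]
The denominator is $k^2(1+o_p(1))$, and $A_{Xy}=O_p(k)$. Thus $k|e'u_1|\le|A_{XW}|/k+o_p(1)$. As $A_{XW}/k$ converges in distribution to $\mathcal N(0,1)$, the claim follows.

\subsection{Proof of Theorem \ref{thm:feas}}\label{app:feas}

Let $\M_n=\sqrt nH_n^{-1/2}Q_n\Pi\Omega_n^{-1/2}$, and define $L_n$ from $\Omega_n$. Then $(\M_n,L_n)$ satisfies $H_0'$. Put
\[
K_n=\hat H^{-1/2}(Z'Z/n)Q_n^{-1}H_n^{1/2},\qquad J_n=\Omega_n^{1/2}\hat\Omega^{-1/2}.
\]
We have $\hat\Xi=K_n(\M_n+N_n)J_n$ and $\hat L=J_n^{-1}L_n$, where $(K_n,J_n,N_n)$ converges in distribution to $(I,I,N)$ with $N$ standard normal. By Skorokhod's theorem we may take the convergence to be almost sure, and we fix a sample path.

Let $\Xi_n=\M_n+N$, $A_n=\Xi_n'\Xi_n$ and $\Gamma_n=(I+A_n)^{-1}$, and let hats denote the feasible counterparts. The ratio of $|a|^2+|\hat\Xi a|^2$ to $|J_na|^2+|\Xi_nJ_na|^2$ tends to one uniformly in $a\ne0$. Hence $\hat\Gamma_n-\Gamma_n\to0$. Also $\lambda_0(A_n)\le\|N\|^2$ is bounded.

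Write $h_+(\ell)=\ell-d\log(1+\ell)+r(\ell)$. The remainder $r$ is jointly continuous in $(\ell,\lambda_0)\in[0,\infty]\times[0,\infty)$. With $\Gamma=(I+A)^{-1}$,
\[
\Lambda(v)=v'Av+d\log(v'\Gamma v)+\tr r(A)-\tr r(A_{|v^\perp}).
\]
Here $(I+A_{|v^\perp})^{-1}$ is the restriction of $\Gamma-\Gamma vv'\Gamma/(v'\Gamma v)$ to $v^\perp$. So $\Lambda(v)-v'Av$ is uniformly continuous in $(\Gamma,v)$ wherever $v'\Gamma v$ is bounded away from zero. Since $v'\Gamma v\ge1/(1+v'Av)$, bounds on $\Lambda(v)$ and $\lambda_0$ imply a bound on $v'Av$, and then a positive lower bound on $v'\Gamma v$.

Consider a subsequence along which $MLR_n$, computed from $(\Xi_n,L_n)$, is bounded, and let $v_n$ be its minimiser. Then $|\Xi_nv_n|$ is bounded. The vector $\hat v_n=J_n^{-1}v_n/|J_n^{-1}v_n|$ lies in $\hat L$, and satisfies $\hat v_n-v_n\to0$ and $|\hat\Xi\hat v_n|-|\Xi_nv_n|\to0$. Thus $\hat{MLR}_n\le MLR_n+o(1)$. Likewise, along a subsequence on which $h_+(\lambda_1)$ is bounded, $\lambda_1$ is bounded and the feasible counterpart of $h_+(\lambda_1)$ differs from it by $o(1)$.

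By the proof of Theorem \ref{thm:size}(c), rejection by $\hat\phi$ implies that both feasible statistics are at least $\chi$. Fix $x\in(0,\chi)$. Almost surely, for all large $n$, rejection therefore implies $\min\{MLR_n,h_+(\lambda_1)\}\ge x$. Theorem \ref{thm:size}(a) and dominated convergence give $\limsup_n\P(\hat\phi\text{ rejects})\le\P(\chi^2_{m_X}\ge x)$. Let $x$ increase to $\chi$.

\section*{References}
\small
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Andrews, D. W. K. and J. H. Stock (2005): ``Inference with Weak Instruments,'' NBER Technical Working Paper 313.

Bekker, P. A. (1994): ``Alternative Approximations to the Distributions of Instrumental Variable Estimators,'' \emph{Econometrica}, 62, 657--681.

Brendle, S. (2021): ``The Isoperimetric Inequality for a Minimal Submanifold in Euclidean Space,'' \emph{Journal of the American Mathematical Society}, 34, 595--603.

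Cabr\'e, X. (2008): ``Elliptic PDE's in Probability and Geometry: Symmetry and Regularity of Solutions,'' \emph{Discrete and Continuous Dynamical Systems}, 20, 425--457.

Chamberlain, G. and G. Imbens (2004): ``Random Effects Estimators with Many Instrumental Variables,'' \emph{Econometrica}, 72, 295--306.

Chioda, L. and M. Jansson (2009): ``Optimal Invariant Inference When the Number of Instruments Is Large,'' \emph{Econometric Theory}, 25, 793--805.

Gromov, M. (2003): ``Isoperimetry of Waists and Concentration of Maps,'' \emph{Geometric and Functional Analysis}, 13, 178--215.

Guggenberger, P., F. Kleibergen and S. Mavroeidis (2019): ``A More Powerful Subvector Anderson Rubin Test in Linear Instrumental Variables Regression,'' \emph{Quantitative Economics}, 10, 487--526.

Guggenberger, P., F. Kleibergen and S. Mavroeidis (2024): ``A Powerful Subvector Anderson-Rubin Test in Linear Instrumental Variables Regression with Conditional Heteroskedasticity,'' \emph{Econometric Theory}, 40, 957--1002.

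Guggenberger, P., F. Kleibergen, S. Mavroeidis and L. Chen (2012): ``On the Asymptotic Sizes of Subset Anderson-Rubin and Lagrange Multiplier Tests in Linear Instrumental Variables Regression,'' \emph{Econometrica}, 80, 2649--2666.

Hansen, C., J. Hausman and W. Newey (2008): ``Estimation with Many Instrumental Variables,'' \emph{Journal of Business \& Economic Statistics}, 26, 398--422.

Hoekstra, J. and F. Windmeijer (2026): ``Best Feasible Conditional Critical Values for a More Powerful Subvector Anderson-Rubin Test,'' arXiv:2601.17843.

Klartag, B. (2017): ``Convex Geometry and Waist Inequalities,'' \emph{Geometric and Functional Analysis}, 27, 130--164.

Kleibergen, F. (2021): ``Efficient Size Correct Subset Inference in Homoskedastic Linear Instrumental Variables Regression,'' \emph{Journal of Econometrics}, 221, 78--96.

Londschien, M. (2025): ``The Exact Distribution of the Conditional Likelihood-Ratio Test in Instrumental Variables Regression,'' arXiv:2509.04144.

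Londschien, M. and P. B\"uhlmann (2026): ``Weak-Instrument-Robust Subvector Inference in Instrumental Variables Regression: A Subvector Lagrange Multiplier Test and Properties of Subvector Anderson-Rubin Confidence Sets,'' \emph{Journal of Econometrics}, accepted; arXiv:2407.15256.

Mikusheva, A. (2010): ``Robust Confidence Sets in the Presence of Weak Instruments,'' \emph{Journal of Econometrics}, 157, 236--247.

Mikusheva, A. and L. Sun (2022): ``Inference with Many Weak Instruments,'' \emph{Review of Economic Studies}, 89, 2663--2686.

Moreira, M. J. (2003): ``A Conditional Likelihood Ratio Test for Structural Models,'' \emph{Econometrica}, 71, 1027--1048.

Newey, W. K. and F. Windmeijer (2009): ``Generalized Method of Moments with Many Weak Moment Conditions,'' \emph{Econometrica}, 77, 687--719.

Vershynin, R. (2018): \emph{High-Dimensional Probability}, Cambridge University Press.

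Wang, J. and E. Zivot (1998): ``Inference on Structural Parameters in Instrumental Variables Regression with Weak Instruments,'' \emph{Econometrica}, 66, 1389--1404.

\end{document}
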